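\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\tens}{\otimes}
\newcommand{\htens}{\mathbin{\bar\otimes}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
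\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\red}{\mathrm r}
\newcommand{\T}{\textup{(T)}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A Delorme--Guichardet theorem]{A Delorme--Guichardet theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize property (T) of an arbitrary $\sigma$-compact locally compact quantum group by the innerness of its $1$-cocycles, with no assumption on the scaling group. The cocycles are unbounded operators whose domain is required to be compatible with the unitary antipode. This requirement is automatic for groups, for discrete quantum groups and for Drinfeld doubles of compact quantum groups. As an application, we characterize the Haagerup property of unimodular quantum groups by proper cocycles.
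\end{abstract}
\maketitle

\section{Introduction}

A locally compact group has Kazhdan's property \T{} if almost invariant vectors for a unitary representation always force a non-zero invariant vector. Many uses of this property go through the following cohomological reformulation, for which \cite{BHV} is the standard reference.

\begin{thm*}[Delorme--Guichardet, \cite{Del,Gui}]
A $\sigma$-compact locally compact group has property \T{} if and only if every continuous $1$-cocycle for every unitary representation is inner.
\end{thm*}

Kyed found the counterpart for discrete quantum groups. There a cocycle is a derivation on the Hopf $*$-algebra of the compact dual.

\begin{thm*}[Kyed, \cite{Kyed}]
A countable discrete quantum group $\GG$ has property \T{} if and only if $H^1(\Pol(\hat\GG),{}_\pi H_\varepsilon)=0$ for every $*$-representation $\pi$ of $\Pol(\hat\GG)$ on a Hilbert space $H$.
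\end{thm*}

Two other characterizations from \cite{Kyed} have since been extended to locally compact quantum groups. Daws, Skalski and Viselter \cite{DSV} extended the one by convergence of states. Skalski and Viselter \cite{SV1} extended the one by generating functionals, in the form of convolution semigroups. In \cite{SV2} they associated cocycles with symmetric convolution semigroups, and recovered semigroups from conditionally positive functionals under technical hypotheses. As far as we know, the cohomological characterization has remained confined to groups and discrete quantum groups; the introduction of \cite{SV1} points out how heavily it depends on the algebraic nature of the latter. In general there is no substitute for $\Pol(\hat\GG)$ on which all cocycles are known to be defined. Moreover, Kyed's proof uses that a discrete quantum group with property \T{} is of Kac type, and this fails in the locally compact setting.

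We define a cocycle of $\GG$ as a regular operator $c\colon C_0^u(\GG)\to C_0^u(\GG)\tens H$ satisfying $\Delta(c)=c_{13}+U_{13}c_{23}$, where $U$ is a representation on $H$. For groups these are the continuous cocycles, and for discrete quantum groups they are those of \cite{Kyed}. We call $c$ \emph{symmetric} if $c^*c$ is invariant under the unitary antipode. More generally, $c$ is \emph{balanced} if $c^*c$ and its image under the unitary antipode have a common dense form domain in $L^2(\GG)$. This condition replaces the requirement that a derivation be defined on a $*$-algebra. Our main result is Theorem \ref{main}.

\begin{thm*}
For a $\sigma$-compact locally compact quantum group $\GG$ the following are equivalent: $\GG$ has property \T; every balanced cocycle of $\GG$ is inner; every symmetric cocycle of $\GG$ is bounded.
\end{thm*}

The theorem covers all second countable locally compact quantum groups, and it contains both theorems quoted above. The hypothesis of $\sigma$-compactness cannot be omitted even for discrete groups \cite{Cor}. All cocycles are balanced when $L^\infty(\GG)$ is finite or $C_0(\GG)$ has a central approximate unit. We do not know whether this is true for every $\GG$, and we make no claim about unbalanced cocycles.

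The difficult step is to produce states from a cocycle. Property \T{} implies unimodularity, and then $L^\infty(\hat\GG)$ is semifinite and the scaling group is given by conjugation with a classical one-parameter subgroup of $\GG$. We evaluate the cocycle at an imaginary point of this subgroup. This gives a bounded correction which turns the cocycle into a closed derivation with respect to the trace. From there we use the passage from derivations to Dirichlet forms due to Sauvageot \cite{Sau} and Davies--Lindsay \cite{DL}, which Peterson \cite{Pet} applied to property \T{} for II$_1$-factors. Dirichlet forms were brought to locally compact quantum groups in \cite{SV1}.

The same construction yields Theorem \ref{haagerup}. The corresponding statement for discrete quantum groups, unimodular or not, is proved in \cite{DFSW,DFKS}.

\begin{thm*}
A unimodular, $\sigma$-compact locally compact quantum group has the Haagerup property if and only if it admits a proper balanced cocycle.
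\end{thm*}

\vspace{0.2cm}
\paragraph{\emph{Structure.}}
Section \ref{prelim} collects the results that we quote. Cocycles are defined and constructed in Section \ref{cocycles}, and Section \ref{states} turns them into states. The main theorem is proved in Section \ref{DG}, and Section \ref{application} treats the Haagerup property.

\vspace{0.2cm}
\paragraph{\emph{Notation.}}
Inner products on Hilbert spaces are linear in the first variable, and $\omega_{\xi,\eta}(x)=\ip{x\xi}{\eta}$. A vector $v\in H$ is also viewed as an operator $\CC\to H$. We write $D(c)$ for the domain of an operator and $\MM(A)$ for a multiplier algebra. Tensor products of $C^*$-algebras are minimal, and $\htens$ is the von Neumann algebraic tensor product. Representations and morphisms of $C^*$-algebras are non-degenerate.

\section{Preliminaries on quantum groups}\label{prelim}

The facts recalled without a reference are from \cite{KV1,KV2,Kus}. Let $\GG$ be a locally compact quantum group, and put $M=L^\infty(\GG)$ and $N=L^\infty(\hat\GG)$. Both act standardly on $L^2=L^2(\GG)$. The left Haar weight $\varphi$ of $M$ has GNS map $\Lambda\colon\mathfrak n_\varphi\to L^2$, modular group $\sigma$ and modular conjugation $J$. The unitary antipode is $R$ and the modular element is $\delta$, and $\GG$ is \emph{unimodular} if $\delta=1$. Objects belonging to $\hat\GG$ carry a hat. We have $R(m)=\hat Jm^*\hat J$ and $\hat R(x)=Jx^*J$.

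The multiplicative unitary $W\in M\htens N$ satisfies $(\hat J\tens J)W(\hat J\tens J)=W^*$ and
\begin{align*}
\Delta(m)&=W^*(1\tens m)W, & (\Delta\tens\id)W&=W_{13}W_{23},\\
\hat\Delta(x)&=\Sigma W(x\tens1)W^*\Sigma, & (\id\tens\hat\Delta)W&=W_{13}W_{12},
\end{align*}
where $\Sigma$ is the flip. For $\omega\in L^1(\GG)=M_*$ and $m\in M$ put $\lambda(\omega)=(\omega\tens\id)W$ and $m\omega=\omega(\,\cdot\,m)$. The map $\lambda$ is injective and its range is $\sigma$-weakly dense in $N$.

The space $\I=\{\omega\mid\lambda(\omega)\in\mathfrak n_{\hat\varphi}\}$ is dense in $L^1(\GG)$. A functional $\omega$ belongs to $\I$ exactly when there is $\zeta\in L^2$ with $\omega(m^*)=\ip{\zeta}{\Lambda(m)}$ for all $m\in\mathfrak n_\varphi$, and then $\zeta=\hat\Lambda(\lambda(\omega))$. Consequently
\begin{equation}\label{GNS}
\hat\Lambda(\lambda(m\omega))=m\hat\Lambda(\lambda(\omega)),\qquad
\hat\Lambda(\lambda(\omega_{\xi,\Lambda(y)}))=J\sigma_{i/2}(y)J\xi
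\end{equation}
for $m\in M$, $\omega\in\I$, $\xi\in L^2$ and $y$ in the Tomita algebra of $\varphi$. The map $\hat\Lambda$ is closed for the $\sigma$-weak and weak topologies.

We write $A=C_0^u(\GG)$ and $\hat A=C_0^u(\hat\GG)$ for the universal $C^*$-algebras, and keep the symbols $\Delta,R,\hat R$ for the universal versions of these maps. The counit of $\hat A$ is $\varepsilon$, and $\varrho\colon A\to C_0(\GG)\subseteq B(L^2)$ is the reducing morphism. The morphism $(\id\tens\varrho)\Delta$ factors through $\varrho$ \cite[Proposition 6.2]{Kus}. We call $\GG$ \emph{$\sigma$-compact} if $A$ is $\sigma$-unital. This holds if $\GG$ is second countable, since $A$ is then separable.

The unitary $W$ lifts to the universal bicharacter $\WW\in\MM(A\tens\hat A)$, which satisfies $(R\tens\hat R)\WW=\WW$. A \emph{representation} of $\GG$ on $H$ is a unitary $U\in\MM(A\tens\mathcal K(H))$ with $(\Delta\tens\id)U=U_{13}U_{23}$. It has the form $(\id\tens\pi)\WW$ for a unique representation $\pi$ of $\hat A$, and it is determined by $U_\red=(\varrho\tens\id)U$. For $\mu\in\hat A^*$ put
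\[
a^u_\mu=(\id\tens\mu)\WW\in\MM(A),\qquad a_\mu=\varrho(a^u_\mu)\in\MM(C_0(\GG)).
\]

A vector $\xi$ is \emph{invariant} if $U(1\tens\xi)=1\tens\xi$; for a unit vector this means $\omega_{\xi,\xi}\circ\pi=\varepsilon$. The representation has \emph{almost invariant vectors} if $\varepsilon$ is a weak$^*$ limit of vector states of $\pi$. Property \T{} says that every such representation has a non-zero invariant vector. See \cite{DFSW,DSV} for equivalent formulations.

\begin{lem}\label{strict}
If a net of states $\mu_i$ converges weak$^*$ to $\varepsilon$, then $a^u_{\mu_i}\to1$ strictly.
\end{lem}
\begin{proof}
Take a positive contraction $y\in\hat A$ with $\varepsilon(y)=1$. Then $\|\mu_i(\,\cdot\,y)-\mu_i\|\to0$ by Cauchy--Schwarz. For $x\in A$ we have $\WW(x\tens y)\in A\tens\hat A$, so $(\id\tens\mu_i)(\WW(x\tens y))\to x$ in norm. Hence $a^u_{\mu_i}x\to x$. The same argument applies to $\WW^*$.
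\end{proof}

We shall use the following three known results.

\begin{thm}\label{knownT}
Let $\GG$ have property \T.
\begin{itemize}
\item[(i)] Every net of states on $\hat A$ converging weak$^*$ to $\varepsilon$ converges in norm \cite[Theorem 6.1]{DSV}.
\item[(ii)] $\GG$ is unimodular \cite{BK}, \cite[Theorem 6.1]{DDS}.
\end{itemize}
\end{thm}

Every $\mu\in\hat A^*$ defines a normal map $T_\mu\colon N\to N$ with $T_\mu(\lambda(\omega))=\lambda(a_\mu\omega)$ and $\|T_\mu\|\leq\|\mu\|$.

\begin{thm}[Daws, \cite{Daws}]\label{daws}
If $T\colon N\to N$ is normal, completely positive and satisfies $\hat\Delta T=(T\tens\id)\hat\Delta$, then $T=T_\mu$ for a positive $\mu\in\hat A^*$ with $\|\mu\|=\|T\|$.
\end{thm}

\begin{thm}[Davies--Lindsay, \cite{DL}]\label{DL}
Let $\Tr$ be a normal, semifinite, faithful trace on a von Neumann algebra $N$. Let $\E(\xi)=\|B^{1/2}\xi\|^2$ be a closed, densely defined form on $L^2(N,\Tr)$ whose domain $\D$ is self-adjoint and which satisfies $\E(\xi^*)=\E(\xi)$. Put $\E_n(X)=\sum_{i,j}\E(X_{ij})$ for $X\in M_n(\D)$. Suppose that
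\[
f(X)\in M_n(\D)\quad\text{and}\quad\E_n(f(X))\leq\E_n(X)
\]
for all $n$, all self-adjoint $X\in M_n(\D)$ and all $1$-Lipschitz $f\colon\RR\to\RR$ with $f(0)=0$. Then there is a point-$\sigma$-weakly continuous semigroup $(T_t)_{t\geq0}$ of normal, completely positive contractions on $N$ such that $T_tx=e^{-tB}x$ for $x\in N\cap L^2(N,\Tr)$.
\end{thm}

\section{Cocycles}\label{cocycles}

We follow \cite[Chapters 9 and 10]{Lance} for unbounded operators on Hilbert modules. An $A$-linear operator $c\colon D(c)\subseteq A\to A\tens H$ is \emph{regular} if it is closed, both $c$ and $c^*$ are densely defined, and $1+c^*c$ has dense range. Its graph is then orthogonally complemented. A morphism $\phi\colon A\to\MM(C)$ takes $c$ to a regular operator $\phi(c)$ from $C$ to $C\tens H$. This operator has the span of $\phi(D(c))C$ as a core, and $\phi(c)\phi(a)y=(\phi\tens\id)(ca)y$. The construction respects composition of morphisms, and it also applies to representations on Hilbert spaces.

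In particular, $\varrho$ gives a closed, densely defined operator $c_\red$ from $L^2$ to $L^2\tens H$. It is \emph{affiliated with $M$}, meaning that $(y\tens1)c_\red\subseteq c_\red y$ for $y\in M'$.

\begin{defi}
A \emph{cocycle} for a representation $U$ on $H$ is a regular operator $c$ from $A$ to $A\tens H$ such that, for all $a,b\in D(c)$, we have $a\tens b\in D(\Delta(c))$ and
\begin{equation}\label{cocycle}
\Delta(c)(a\tens b)=c_{13}(a\tens b)+U_{13}c_{23}(a\tens b).
\end{equation}
The cocycle is called
\begin{itemize}
\item \emph{inner} if $c=(U-1)(1\tens v)$ for some $v\in H$;
\item \emph{symmetric} if $(1+c^*c)^{-1}\in\MM(A)$ is $R$-invariant;
\item \emph{balanced} if $D(c_\red)\cap\hat JD(c_\red)$ is dense in $L^2$;
\item \emph{proper} if $(1+c_\red^*c_\red)^{-1}\in C_0(\GG)$.
\end{itemize}
\end{defi}

\begin{ex}
For a locally compact group $G$, the regular operators from $C_0(G)$ to $C_0(G)\tens H$ are the continuous maps $G\to H$, and \eqref{cocycle} reads $c(gh)=c(g)+U_gc(h)$. Every cocycle is symmetric, since $\|c(g^{-1})\|=\|c(g)\|$.
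\end{ex}

\begin{ex}
If $\GG$ is discrete, then $A=\bigoplus_\alpha B(H^\alpha)$ and a regular operator is an arbitrary element of $\prod_\alpha B(H^\alpha)\tens H$. The finitely supported functionals on $A$ form the algebra $\Pol(\hat\GG)$, so $c$ amounts to a linear map $\Pol(\hat\GG)\to H$. Now \eqref{cocycle} becomes $c(xy)=\pi(x)c(y)+c(x)\varepsilon(y)$. Thus the cocycles and the inner cocycles are those of \cite{Kyed}.
\end{ex}

\begin{lem}\label{automatic}
Symmetric cocycles are balanced. All cocycles are balanced if $M$ is finite, or if the center of $C_0(\GG)$ contains an approximate unit for $C_0(\GG)$.
\end{lem}
\begin{proof}
The space $D(c_\red)$ is the range of $(1+c_\red^*c_\red)^{-1/2}$, which commutes with $\hat J$ if $c$ is symmetric. If $M$ is finite, any two positive self-adjoint operators affiliated with $M$ have a common dense domain.

In the last case, let $z$ be a compactly supported element of the center, and take a central $z'$ with $z'z=z$. The domain of $\varrho(c)$ in $C_0(\GG)$ is a dense right ideal, so it contains some $a$ for which $y=z'-a$ has norm less than $1$. As $az=(1-y)z$, we get $z=az(1-y)^{-1}$, and so $zL^2\subseteq D(c_\red)$. The spaces $zL^2$ span a dense $\hat J$-invariant subspace.
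\end{proof}

Put $\alpha(x)=U_\red(x\tens1)U_\red^*$ for $x\in N$. The representation identity gives $(\id\tens\alpha)W=W_{12}(U_\red)_{13}$, so $\alpha(N)\subseteq N\htens B(H)$. For $w\in H$ we write $c_w=(1\tens w^*)c_\red$.

\begin{lem}\label{commutator}
Let $c$ be a cocycle, let $\xi,\zeta\in D(c_\red)$ and $\eta\in L^2$, and put $x=\lambda(\omega_{\xi,\eta})$. Then $x\zeta\in D(c_\red)$ and
\[
(1\tens w^*)\bigl(c_\red x\zeta-\alpha(x)c_\red\zeta\bigr)=\lambda(\omega_{c_w\xi,\eta})\zeta\qquad(w\in H).
\]
\end{lem}
\begin{proof}
Apply $\varrho\tens\varrho$ to \eqref{cocycle}, and use that $\varrho(D(c))L^2$ spans a core for $c_\red$. We find that $W(\xi\tens\zeta)\in D(1\tens c_\red)$ and
\[
(c_\red)_{23}W(\xi\tens\zeta)=W_{12}(c_\red)_{13}(\xi\tens\zeta)+W_{12}(U_\red)_{13}(c_\red)_{23}(\xi\tens\zeta).
\]
Now pair the first leg with $\eta$.
\end{proof}

The next lemma is a version of the circumcenter argument, which is used for discrete quantum groups in \cite{Kyed}.

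\begin{lem}\label{bounded}
If $c_\red$ is bounded, then $c$ is inner.
\end{lem}
\begin{proof}
Put $\rho(v)=\|c_\red-1\tens v\|$ for $v\in H$. The operator parallelogram identity gives
\[
\rho\bigl(\tfrac12(v+w)\bigr)^2\leq\tfrac12\bigl(\rho(v)^2+\rho(w)^2\bigr)-\tfrac14\|v-w\|^2,
\]
so $\rho$ has a unique minimizer $v$. Put $Y=U_\red^*(1\tens v-c_\red)$. Then
\[
\Delta(c_\red)-1\tens1\tens v=(U_\red)_{13}\bigl((c_\red)_{23}-Y_{13}\bigr),
\]
and the left hand side has norm $\rho(v)$. Slicing the first leg of $(c_\red)_{23}-Y_{13}$ with a normal state $\omega$ gives $\rho((\omega\tens\id)Y)\leq\rho(v)$. Hence $(\omega\tens\id)Y=v$ for every such $\omega$, that is, $Y=1\tens v$.

It follows that $c_\red=d_\red$, where $d=(1-U)(1\tens v)$. Since $(\id\tens\varrho)\Delta$ factors through $\varrho$, it takes $c$ and $d$ to the same operator. Applying $\id\tens\varrho$ to \eqref{cocycle} for $c$ and for $d$ and subtracting, we get $(ca-da)\tens\varrho(b)=0$ for $a,b\in D(c)$. Thus $c=d$.
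\end{proof}

Classically, unbounded cocycles are obtained as direct sums of inner ones; see \cite{AW,BHV}. Here we must also make the sum regular. We do this with a quasicentral approximate unit, in the spirit of Baaj and Julg \cite{BJ}.

\begin{prop}\label{sum}
Let $\GG$ be $\sigma$-compact. Let $(U_i,\xi_i)$ be a net of representations and unit vectors whose associated states $\mu_i$ on $\hat A$ are $\hat R$-invariant and converge weak$^*$ to $\varepsilon$. Then there are indices $i_1,i_2,\dots$ and a symmetric cocycle $c$ for $\bigoplus_nU_{i_n}$ whose components are $d_n=(U_{i_n}-1)(1\tens\xi_{i_n})$. Moreover, with $Q_m=\sum_{n\leq m}d_n^*d_n$, the operators $(1+Q_m)^{-1}$ decrease strictly to $(1+c^*c)^{-1}$.
\end{prop}
\begin{proof}
Whatever the indices, $p_n=d_n^*d_n$ equals $2-a^u_{\mu}-(a^u_{\mu})^*$ with $\mu=\mu_{i_n}$, and it is $R$-invariant. Fix a strictly positive $k\in A$. Using Lemma \ref{strict} and a quasicentral approximate unit \cite{Arv}, choose alternately indices $i_n$ and positive contractions $e_j\in A$ such that
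\[
\|p_ne_j\|\leq2^{-n}\ \ (n>j),\qquad\|[Q_j,e_j]\|\leq2^{-j},\qquad\|e_jk-k\|\leq2^{-j}.
\]
Then $e_ja\to a$ for every $a\in A$. On the dense right ideal $D_0=\sum_je_jA$ the series $Qx=\sum_np_nx$ converges. For $a\in A$ and $x_j=(1+Q_j)^{-1}a$ we have $\|x_j\|\leq\|a\|$ and
\[
(1+Q)e_jx_j=e_ja+[Q_j,e_j]x_j+\sum_{n>j}p_ne_jx_j\longrightarrow a.
\]
So $(1+Q)D_0$ is dense in $A$.

Let $H$ be the Hilbert space of $\bigoplus_nU_{i_n}$. For $x\in D_0$ the sequence $(d_nx)_n$ belongs to $A\tens H$, because $\sum_nx^*p_nx$ converges. The adjoint of $x\mapsto(d_nx)_n$ is defined on all finitely supported sequences, so this operator has a closure $c$. Truncating $(d_nx)_n$ and using that $c^*$ is closed, we see that $c^*cx=Qx$ for $x\in D_0$. Hence $c$ is regular. For $x\in D_0$ we also have
\[
(1+Q_m)^{-1}(1+Q)x-x=(1+Q_m)^{-1}(Q-Q_m)x\longrightarrow0.
\]
This proves the last assertion of the proposition, and it shows that $(1+c^*c)^{-1}$ is $R$-invariant.

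It remains to prove \eqref{cocycle}. Let $\Gamma$ be the module of all pairs $(y,z)$ with $y\in A\tens A$ and $z=(\Delta(d_n)y)_n\in A\tens A\tens H$. It contains the graph of $\Delta(c)$, which is orthogonally complemented. If $(y,z)\in\Gamma$ is orthogonal to this graph, then pairing it with the points of the graph over $\Delta(D_0)(A\tens A)$ gives $y^*\Delta((1+Q)x)=0$ for all $x\in D_0$. Hence $y=0$, and $\Gamma$ equals the graph of $\Delta(c)$. Since every $d_n$ satisfies \eqref{cocycle}, so does $c$.
\end{proof}

\section{From cocycles to states}\label{states}

This section is devoted to the following substitute for Schoenberg's theorem. No countability assumption is needed.

\begin{thm}\label{schoenberg}
Let $\GG$ be unimodular and let $c$ be a balanced cocycle. There are states $\mu_t$ on $\hat A$, $t>0$, which converge weak$^*$ to $\varepsilon$ as $t\to0$ and have the following properties.
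\begin{itemize}
\item[(i)] If $\|\mu_t-\varepsilon\|\to0$, then $c$ is inner.
\item[(ii)] If $c$ is proper, then $a_{\mu_t}\in C_0(\GG)$ for all $t>0$.
\end{itemize}
\end{thm}

We begin with some consequences of unimodularity. Put $h=\hat\delta^{-1/2}$, $g_s=h^{is}$ and $e_n=1_{[1/n,n]}(h)$. Since $\delta=1$, the modular group of $\hat\varphi$ is $\Ad g_s$; see \cite[Section 6]{Kra}. By \cite{PT}, $\hat\varphi=\Tr(h\,\cdot\,)$ for a normal, semifinite, faithful trace $\Tr$ on $N$. We identify $L^2$ with $L^2(N,\Tr)$ in such a way that
\[
\hat\Lambda(x)e_n=x(h^{1/2}e_n)\qquad(x\in\mathfrak n_{\hat\varphi}).
\]
Then $\hat J\xi=\xi^*$. For $z\in\CC$, let $r_z$ be the normal operator on $L^2$ of right multiplication by $h^{iz}$. For real $s$ we have $r_s=\hat Jg_{-s}\hat J$. An element $x\in N\cap L^2$ lies in $\mathfrak n_{\hat\varphi}$ if and only if it lies in $D(r_{-i/2})$, and in that case $\hat\Lambda(x)=r_{-i/2}x$. We say that $x\in N$ has \emph{compact support} if $x=e_nxe_n$ for some $n$.

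For $\omega=\omega_{\xi,\eta}$ define $\omega^\dagger(m)=\overline{\omega(R(m)^*)}$, so that $\omega^\dagger=\omega_{\xi^*,\eta^*}$. Unimodularity gives $\hat J\Lambda(m)=\Lambda(R(m)^*)$ \cite{KV2}. The description of $\I$ therefore yields
\begin{equation}\label{dagger}
\omega^\dagger\in\I\quad\text{and}\quad\hat\Lambda(\lambda(\omega^\dagger))=\hat\Lambda(\lambda(\omega))^*\qquad(\omega\in\I).
\end{equation}

We have $\hat\Delta(g_s)=g_s\tens g_s$ and $\hat R(g_s)=g_{-s}$. These give the first of the following identities and, after conjugation by $\hat J\tens J$, the second:
\begin{equation}\label{translate}
(g_s^*\tens1)W(g_s\tens1)=(1\tens g_s)W,\qquad(r_s^*\tens1)W(r_s\tens1)=W(1\tens g_s).
\end{equation}
Thus $\Ad r_s$ preserves $M$ and $C_0(\GG)$, is point-norm continuous on the latter, and
\begin{equation}\label{translate2}
g_s\lambda(\omega_{\xi,\eta})=\lambda(\omega_{g_s\xi,g_s\eta}),\qquad\lambda(\omega_{\xi,\eta})g_s=\lambda(\omega_{r_s\xi,r_s\eta}).
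\end{equation}

Being a one-dimensional representation of $\hat\GG$, the unitary $g_s$ corresponds to a character $\chi_s$ of $A$, for which $(\chi_s\tens\id)\WW$ reduces to $g_s$. The map $s\mapsto\chi_s$ is weak$^*$ continuous and $(\chi_s\tens\chi_t)\Delta=\chi_{s+t}$. Evaluating on slices of $\WW$ and using \eqref{translate}, we find
\begin{equation}\label{characters}
(\chi_s\tens\varrho)\Delta=\Ad(g_s^*)\varrho,\qquad(\varrho\tens\chi_s)\Delta=\Ad(r_s^*)\varrho.
\end{equation}

Now fix a balanced cocycle $c$ for a representation $U$ on $H$. Let $u_s=(\chi_s\tens\id)U$, which is a strongly continuous unitary group on $H$.

\begin{lem}\label{restriction}
The unitaries $g_s$ and $r_s$ preserve $D(c_\red)$. After an inner cocycle has been added to $c_\red$, there is an entire function $\beta\colon\CC\to H$ such that, for real $s$, we have $\|\beta(s)\|=O(1+|s|)$ and
\begin{equation}\label{shift}
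\begin{split}
c_\red g_s&=(g_s\tens1)\bigl((1\tens u_s)c_\red+1\tens\beta(s)\bigr),\\
c_\red r_s&=(r_s\tens1)\bigl(c_\red+U_\red(1\tens\beta(s))\bigr).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The regular operator $\chi_s(c)\colon\CC\to H$ is a vector $\beta_0(s)$. It depends continuously on $s$, because $(\chi_s\tens\id)(ca)=\chi_s(a)\beta_0(s)$ for $a$ in the dense ideal $D(c)$. Applying $\chi_s\tens\chi_t$ to \eqref{cocycle} gives $\beta_0(s+t)=\beta_0(s)+u_s\beta_0(t)$, so $\beta_0$ grows at most linearly.

Applying $\chi_s\tens\varrho$ and $\varrho\tens\chi_s$ to \eqref{cocycle}, and using \eqref{characters}, gives \eqref{shift} with $\beta_0$ in place of $\beta$ on a core for $c_\red$. By closedness these formulas hold on $D(c_\red)$, which is therefore invariant under all $g_s$ and $r_s$.

Let $f(s)=\pi^{-1/2}e^{-s^2}$ and $v=\int f(s)\beta_0(s)\,ds$. Adding $(U_\red-1)(1\tens v)$ to $c_\red$ replaces $\beta_0(t)$ by
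\[
\beta(t)=\beta_0(t)+u_tv-v=\int f(s-t)\beta_0(s)\,ds-v,
\]
and this function extends to an entire one.
\end{proof}

We make this bounded modification of $c_\red$ once and for all. It does not change the domain, and Lemma \ref{commutator} remains true. Define
\[
\partial=c_\red+U_\red\bigl(1\tens\beta(-i/2)\bigr),\qquad\E(\xi)=\|\partial\xi\|^2+\|\partial(\xi^*)\|^2,
\]
where $\E$ has domain $\D=D(c_\red)\cap\hat JD(c_\red)$. The form $\E$ is closed, and it is densely defined because $c$ is balanced. It is invariant under the unitaries of $M'=\hat JM'\hat J$. The associated positive operator $B$ is therefore affiliated with $M$.

We give $\D$ the form norm, so that $k=(1+B)^{-1/2}\in M$ is a unitary from $L^2$ onto $\D$. Since all normal functionals on $M$ are vector functionals,
\[
\A=\{\omega_{\xi,\eta}\mid\xi\in\D,\ \eta\in L^2\}=kL^1(\GG).
\]
This is a Banach space for the norm $\|k\omega\|_\A=\|\omega\|$, and $(\xi,\eta)\mapsto\omega_{\xi,\eta}$ is continuous from $\D\times L^2$ to $\A$. Finally, put
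\[
\B=\{x\in\lambda(\A)\cap\D\mid x\text{ has compact support}\}.
\]

\begin{lem}\label{core}
The linear space $\B$ is self-adjoint and dense in $\D$. For $x\in\B$, the function $z\mapsto r_zx$ is entire with values in $\D$.
\end{lem}
\begin{proof}
By \eqref{shift} and $r_s=\hat Jg_{-s}\hat J$, both $g_s$ and $r_s$ are strongly continuous groups on $\D$ with norms $O(1+|s|)$. Any $F\in C_c^\infty(0,\infty)$ can be written as $F(t)=\int f(s)t^{is}\,ds$, where $f$ is entire and rapidly decreasing on horizontal strips. By integration, and by \eqref{translate2}, both $\D$ and $\lambda(\A)$ are invariant under left and right multiplication by $F(h)$.

Let $x=\lambda(\omega)\in\B$ with $\omega\in\A$ and $x=e_nxe_n$, and take $F=1$ on $[1/n,n]$. The formula $r_zx=\int f(s-z)r_sx\,ds$ proves the last assertion. Moreover $\omega\in\I$, and \eqref{dagger} gives $\lambda(\omega^\dagger)=h^{1/2}x^*h^{-1/2}$. Hence $x^*=F_-(h)\lambda(\omega^\dagger)F_+(h)$, where $F_\pm(t)=t^{\pm1/2}F(t)$. Since $\omega^\dagger\in\A$ and $x^*\in\D$, we conclude that $x^*\in\B$.

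To prove density, let $\xi\in\D$. For $y$ in the Tomita algebra of $\varphi$, put $y'=J\sigma_{i/2}(y)J$ and $x=\lambda(\omega_{\xi,\Lambda(y)})\in\lambda(\A)$. The operators $y'$ form a strongly dense $*$-subalgebra of $M'$ and commute with $k$. So the vectors $y'\xi$ belong to $\D$ and approximate $\xi$ in $\D$. By \eqref{GNS} we have $y'\xi=\hat\Lambda(x)$, whence
\[
F(h)(y'\xi)F(h)=F(h)xF_+(h)\in\B
\]
for every $F\in C_c^\infty(0,\infty)$. Now fix $F$ with $F(1)=1$ and put $F_j(t)=F(t^{1/j})$. This function corresponds to $jf(js)$, so left and right multiplication by $F_j(h)$ converge strongly to the identity on $\D$. Therefore $y'\xi$ lies in the closure of $\B$.
\end{proof}

We regard $L^2\tens H$ as an $N$-bimodule, with left action $\alpha$ and with right multiplication in the first leg. The two actions commute because $\alpha(N)\subseteq N\htens B(H)$. The correction term in $\partial$ was chosen to make the next lemma true.

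\begin{lem}\label{leibniz}
If $x\in\B$ and $\zeta\in N\cap D(\partial)$, then $x\zeta\in N\cap D(\partial)$ and
\[
\partial(x\zeta)=\alpha(x)\partial\zeta+(\partial x)\zeta.
\]
\end{lem}
\begin{proof}
Write $x=\lambda(\omega)$ with $\omega=\omega_{\xi,\eta}$ and $\xi\in\D$. Fix $w\in H$, and put $x_w=\lambda(\omega_{c_w\xi,\eta})\in N$ and $\partial_w=(1\tens w^*)\partial$. For every $v\in H$ we have $U_\red(x\zeta\tens v)=\alpha(x)U_\red(\zeta\tens v)$. Hence Lemma \ref{commutator} gives $x\zeta\in D(\partial)$ and
\[
(1\tens w^*)\bigl(\partial(x\zeta)-\alpha(x)\partial\zeta\bigr)=x_w\zeta.
\]
We must show that $x_w\zeta=(\partial_wx)\zeta$.

Let $q_l=1_{[0,l]}(|c_\red|)$, so that $c_wq_l\in M$. By \eqref{GNS},
\[
\hat\Lambda(\lambda(\omega_{c_wq_l\xi,\eta}))=c_wq_l\hat\Lambda(x).
\]
Both $\xi$ and $\hat\Lambda(x)=r_{-i/2}x$ lie in $D(c_\red)$. Letting $l\to\infty$ and using that $\hat\Lambda$ is closed, we obtain $x_w\in\mathfrak n_{\hat\varphi}$ and $\hat\Lambda(x_w)=c_wr_{-i/2}x$.

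For each $n$, the identity
\[
(c_\red r_zx)e_n=\bigl(c_\red x+U_\red(x\tens\beta(z))\bigr)(h^{iz}e_n)
\]
holds for real $z$ by \eqref{shift}. Both sides are entire, by Lemmas \ref{restriction} and \ref{core}, so it holds at $z=-i/2$. This gives $x_w(h^{1/2}e_n)=(\partial_wx)(h^{1/2}e_n)$, and hence $x_we_n=(\partial_wx)e_n$. Multiplying by $\zeta$ on the right and letting $n\to\infty$ completes the proof.
\end{proof}

The proof of the next lemma is the usual argument for derivations; compare \cite{Sau,DL}.

\begin{lem}\label{dirichlet}
The form $\E$ satisfies the hypotheses of Theorem \ref{DL}.
\end{lem}
\begin{proof}
Let $\partial_n$ be the entrywise extension of $\partial$ to $n\times n$ matrices. It is closed, and $\E_n(X)=2\|\partial_nX\|^2$ for self-adjoint $X\in M_n(\D)$.

Suppose first that $X\in M_n(\B)$ is self-adjoint. Let $X_L$ and $X_R$ be the left and right actions of $X$ on $M_n(L^2\tens H)$. They are commuting self-adjoint operators with spectra in $I=[-\|X\|,\|X\|]$. By Lemma \ref{leibniz} and induction, $X^m\in D(\partial_n)$ and
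\[
\partial_n(X^m)=\sum_{j=0}^{m-1}X_L^{\,j}X_R^{\,m-1-j}\,\partial_nX.
\]
If $p$ is a real polynomial with $p(0)=0$, it follows that $\partial_np(X)$ is obtained by applying the difference quotient of $p$, evaluated at $(X_L,X_R)$, to $\partial_nX$. Therefore $\|\partial_np(X)\|\leq\sup_I|p'|\,\|\partial_nX\|$.

A $1$-Lipschitz function $f$ with $f(0)=0$ is a pointwise limit on $I$ of such polynomials $p_j$ with $\sup_I|p_j'|\leq1$. By dominated convergence $p_j(X)\to f(X)$ in $L^2$. Lower semicontinuity of $\E_n$ now gives $f(X)\in M_n(\D)$ and $\E_n(f(X))\leq\E_n(X)$.

By Lemma \ref{core}, any self-adjoint $X\in M_n(\D)$ is a limit in the form norm of self-adjoint $X_j\in M_n(\B)$. We have $\|f(X_j)-f(X)\|_2\leq\|X_j-X\|_2$ (see \cite{DL}), so lower semicontinuity applies once more.
\end{proof}

Let $(T_t)_{t\geq0}$ be the semigroup on $N$ given by Theorem \ref{DL}. It is symmetric with respect to $\Tr$, whereas the multipliers in Theorem \ref{daws} are naturally described in terms of $\hat\varphi$. We pass between the two by smoothing with $f_j(z)=j\pi^{-1/2}e^{-j^2z^2}$.

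\begin{lem}\label{multiplier}
For every $t>0$ there is a non-zero positive $\nu_t\in\hat A^*$ with $\|\nu_t\|\leq1$ and $T_t=T_{\nu_t}$. For all $j$ it satisfies
\begin{equation}\label{smooth}
\int f_j(s)\,r_s^*a_{\nu_t}r_s\,ds=\int f_j(s-i/2)\,r_s^*e^{-tB}r_s\,ds.
\end{equation}
\end{lem}
\begin{proof}
Fix $t$. Define normal maps $S_j$ on $N$ and elements $m_j(z)\in M$ by the $\sigma$-weak integrals
\[
S_j(x)=\int f_j(s)\,T_t(xg_s)g_s^*\,ds,\qquad m_j(z)=\int f_j(s+z)\,r_s^*e^{-tB}r_s\,ds.
\]
For $x\in N\cap L^2$ we have $S_j(x)=m_j(0)x$. The function $m_j$ is entire and $m_j(s)=r_sm_j(0)r_s^*$ for real $s$. Hence $m_j(z)r_z\subseteq r_zm_j(0)$ for all $z$.

It follows that
\[
S_j(x)\in\mathfrak n_{\hat\varphi}\quad\text{and}\quad\hat\Lambda(S_j(x))=m_j(-i/2)\hat\Lambda(x)
\]
whenever $x=xe_n\in N\cap L^2$. For an arbitrary $x\in\mathfrak n_{\hat\varphi}$, apply this to $xe_n$ and use that $\hat\Lambda$ is closed to reach the same conclusion. By \eqref{GNS} and the density of $\I$,
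\begin{equation}\label{Sj}
S_j(\lambda(\omega))=\lambda\bigl(m_j(-i/2)\omega\bigr)\qquad(\omega\in L^1(\GG)).
\end{equation}

For $\theta\in N_*$ put $w_\theta=(\id\tens\theta)W$. The normal map $(\id\tens\theta)\hat\Delta$ sends $\lambda(\omega)$ to $\lambda(\omega(w_\theta\,\cdot\,))$. By \eqref{Sj} it commutes with $S_j$. Since $S_j\to T_t$ point-$\sigma$-weakly, it also commutes with $T_t$. Thus $\hat\Delta T_t=(T_t\tens\id)\hat\Delta$, and Theorem \ref{daws} provides $\nu_t$. It is non-zero because $e^{-tB}\neq0$.

Finally, \eqref{translate2} gives $T_t(\lambda(\omega)g_s)g_s^*=\lambda((r_s^*a_{\nu_t}r_s)\omega)$. Integrating against $f_j$ and comparing with \eqref{Sj} yields \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schoenberg}]
For $\omega\in L^1(\GG)$ and $\theta\in N_*$ we have
\[
\omega(w_\theta a_{\nu_t})=\theta(T_t\lambda(\omega))\longrightarrow\omega(w_\theta)\qquad(t\to0).
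\]
The functionals $\omega(w_\theta\,\cdot\,)$ span a dense subspace of $L^1(\GG)$, so $a_{\nu_t}\to1$ $\sigma$-weakly. The elements $(\omega\varrho\tens\id)\WW$ are dense in $\hat A$, and hence $\nu_t\to\varepsilon$ weak$^*$. In particular $\|\nu_t\|\to1$, and the states $\mu_t=\nu_t/\|\nu_t\|$ converge weak$^*$ to $\varepsilon$.

To prove (i), suppose that they converge in norm. For some $t>0$ we then have $\|\id-T_t\|\leq\|\varepsilon-\nu_t\|\leq\frac12$. Put $S=1-e^{-tB}$. For $x\in N\cap L^1(N,\Tr)$ and all $n$,
\[
\|S^nx\|_2^2=\Tr\bigl(x^*(\id-T_t)^{2n}x\bigr)\leq2^{-2n}\|x\|_1\|x\|.
\]
Such elements $x$ are dense in $L^2$, so the spectral theorem gives $\|S\|\leq\frac12$. Therefore $B$ is bounded and $\D=L^2$. It follows that $c_\red$ is bounded, both after and before our modification of it. By Lemma \ref{bounded}, $c$ is inner.

To prove (ii), let $y=(1+c_\red^*c_\red)^{-1/2}\in C_0(\GG)$ be formed from the unmodified cocycle. This cocycle differs from $\partial$ by a bounded operator, so
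\[
\|y^{-1}\xi\|^2\leq C\bigl(\|\xi\|^2+\E(\xi)\bigr)\qquad(\xi\in\D)
\]
for some constant $C$. Hence $(1+B)^{-1}\leq Cy^2$. As $e^{-tB}$ is dominated by a multiple of $(1+B)^{-1}$, we can write $e^{-tB}=ymy$ with $m\in M$.

Let $(b_l)$ be an approximate unit for $C_0(\GG)$, and let $z_j$ be the common value of the two sides of \eqref{smooth}. The map $s\mapsto r_s^*yr_s$ is norm continuous with values in $C_0(\GG)$. The right hand side of \eqref{smooth} therefore shows that $\|b_lz_j-z_j\|\to0$.

On the other hand, write $a_{\nu_t}=(\id\tens\omega_{\xi,\xi})V_\red$ for a representation $V$, and put $v_s=(\chi_s\tens\id)V$. By \eqref{characters},
\[
r_s^*a_{\nu_t}r_s=(\id\tens\omega_{v_s\xi,\xi})V_\red,
\]
which is a norm continuous function of $s$ with values in $\MM(C_0(\GG))$. So the left hand side of \eqref{smooth} shows that $z_j\in\MM(C_0(\GG))$ and that $z_j\to a_{\nu_t}$ in norm. Together with the previous paragraph this gives $z_j\in C_0(\GG)$, and hence $a_{\nu_t}\in C_0(\GG)$.
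\end{proof}

\section{The Delorme--Guichardet theorem}\label{DG}

We can now prove the main result.

\begin{thm}\label{main}
For a $\sigma$-compact locally compact quantum group $\GG$ the following are equivalent.
\begin{itemize}
\item[(i)] $\GG$ has property \T.
\item[(ii)] Every balanced cocycle for every representation of $\GG$ is inner.
\item[(iii)] Every symmetric cocycle for every representation of $\GG$ is bounded.
\end{itemize}
The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} do not require $\sigma$-compactness.
\end{thm}
\begin{proof}
Assume (i) and let $c$ be a balanced cocycle. By Theorem \ref{knownT}(ii), $\GG$ is unimodular, so Theorem \ref{schoenberg} applies. The states that it provides converge in norm by Theorem \ref{knownT}(i). Hence $c$ is inner, and (ii) holds. The implication (ii)$\Rightarrow$(iii) follows from Lemma \ref{automatic}.

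Suppose now that (i) fails. Choose a representation $\pi$ of $\hat A$ on $H$ with no non-zero invariant vectors, and unit vectors $\eta_i$ whose states $\nu_i$ converge weak$^*$ to $\varepsilon$. Define a representation on the conjugate space $\bar H$ by $\bar\pi(y)\bar\eta=\overline{\pi(\hat R(y)^*)\eta}$. Its vector states are those of $\pi$ composed with $\hat R$. Since $\varepsilon\hat R=\varepsilon$, it has no non-zero invariant vectors either.

Let $U$ be the representation of $\GG$ corresponding to $\pi\oplus\bar\pi$, and put $\xi_i=2^{-1/2}(\eta_i,\bar\eta_i)$. The associated states $\frac12(\nu_i+\nu_i\hat R)$ are $\hat R$-invariant and converge weak$^*$ to $\varepsilon$. Proposition \ref{sum} gives a symmetric cocycle $c$ for $\bigoplus_nU$ with components $(U-1)(1\tens\xi_{i_n})$.

If $c$ were bounded, then by Lemma \ref{bounded} it would be the inner cocycle of a square summable sequence $(v_n)$. Each $v_n-\xi_{i_n}$ would be invariant for $U$, and therefore zero. This is impossible because the $\xi_{i_n}$ are unit vectors. So (iii) fails.
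\end{proof}

Combining the theorem with Lemma \ref{automatic}, we can drop the domain condition in many cases.

\begin{cor}\label{allcocycles}
Let $\GG$ be $\sigma$-compact, and assume that $L^\infty(\GG)$ is finite or that $C_0(\GG)$ has a central approximate unit. Then $\GG$ has property \T{} if and only if every cocycle for every representation of $\GG$ is inner.
\end{cor}

For locally compact groups and for discrete quantum groups this recovers the two theorems quoted in the introduction.

\begin{ex}
The Drinfeld double $\GG$ of a second countable compact quantum group $\mathbb K$ has $C_0(\GG)\cong C(\mathbb K)\tens c_0(\hat{\mathbb K})$, so Corollary \ref{allcocycles} applies to it. Arano \cite{Ara} showed that the double of $SU_q(2n+1)$, for $0<q<1$ and $n\geq1$, has property \T. All of its cocycles are therefore inner. This quantum group is neither discrete nor of Kac type.
\end{ex}

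\begin{rem}
We do not know whether the word ``balanced'' can be removed from Theorem \ref{main}(ii) in general. The condition enters only through the density of $\D$, and hence of $\B$. Proving it for all cocycles would mean finding a common dense domain for $c_\red$ and $c_\red\hat J$. This is close to the problem, left open in \cite{SV2}, of finding a common domain for all generating functionals. For the same reason we do not claim that the cocycles of a given representation always form a vector space, and we have stated the theorem in terms of innerness rather than of a cohomology group.
\end{rem}

\section{An application to the Haagerup property}\label{application}

The Haagerup property was defined for locally compact quantum groups in \cite{DFSW}. It is equivalent to the existence of a net of states $\mu_i$ on $\hat A$ such that $(a_{\mu_i})$ is an approximate unit for $C_0(\GG)$; see \cite{DFSW} and \cite[Proposition 4.9]{SV1}. By Lemma \ref{strict}, this is the same as asking that $\mu_i\to\varepsilon$ weak$^*$ and that $a_{\mu_i}\in C_0(\GG)$ for all $i$.

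\begin{thm}\label{haagerup}
Let $\GG$ be a $\sigma$-compact locally compact quantum group. If $\GG$ has the Haagerup property, then it admits a proper symmetric cocycle. Conversely, if $\GG$ is unimodular and admits a proper balanced cocycle, then it has the Haagerup property.
\end{thm}
\begin{proof}
The second statement follows from Theorem \ref{schoenberg}(ii).

For the first, take states $\mu_i$ as above. Since $a_{\mu_i\hat R}=R(a_{\mu_i})$, we may replace $\mu_i$ by $\frac12(\mu_i+\mu_i\hat R)$ and assume that it is $\hat R$-invariant. Apply Proposition \ref{sum} to the GNS representations of these states, and let $c$ be the resulting symmetric cocycle.

Each $\varrho(d_n^*d_n)$ equals $2$ modulo $C_0(\GG)$, so $\varrho(Q_m)$ equals $2m$ modulo $C_0(\GG)$. As $0\leq(1+c^*c)^{-1}\leq(1+Q_m)^{-1}$, the image of $(1+c_\red^*c_\red)^{-1}$ in $\MM(C_0(\GG))/C_0(\GG)$ has norm at most $(1+2m)^{-1}$ for every $m$. This image is therefore zero, and $c$ is proper.
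\end{proof}

\end{document}
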